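\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,booktabs}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}
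\title[Radial symmetry of V-states]{Radial Symmetry of V-States for Active Scalar Equations: A Sharp Criterion on the Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the planar active scalar equations whose nonnegative, bounded and compactly supported stationary solutions are all radial. Among decreasing, conditionally positive definite kernels with locally integrable gradient, this rigidity holds exactly when the kernel is superharmonic. For such kernels we also prove that rotating solutions are radial outside an explicit interval of angular velocities, whatever their regularity and topology. This extends the theorem of G\'omez-Serrano, Park, Shi and Yao from the Euler equation to the Euler-$\alpha$ equation, to the Krasny and Gaussian vortex blob models, and to the law $\psi=(-\Delta)^{-s}\omega$ with $1<s<2$.
\end{abstract}

\maketitle
\tableofcontents

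\section{Introduction}
This paper deals with the planar transport equation
\begin{equation}\label{eq:AS}
  \partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \psi=K*\omega,\qquad (t,x)\in\RR\times\RR^2,
\end{equation}
in which $\nabla^\perp=(\partial_2,-\partial_1)$ and the kernel $K$ is radial. We use the same letter for a radial function and its profile, and we regard points of the plane as complex numbers. It is convenient to describe the kernel through
\begin{equation*}
  m(r)\triangleq-2\pi rK'(r),
\end{equation*}
the circulation induced by a unit point vortex on the circle of radius $r$ around it. Two assumptions will be in force.
\begin{enumerate}[label=$(\mathbf{A}\arabic*)$,ref=$\mathbf{A}\arabic*$]
\item\label{A1} \textit{Monotonicity and integrability}: $K\in C^1((0,\infty))$, $m>0$ and $\int_0^1m(r)\,\dd r<\infty$.
\item\label{A2} \textit{Conditional positive definiteness}: for every real $\varphi\in C_c^\infty(\RR^2)$ with zero integral,
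\begin{equation*}
  \iint K(x-y)\varphi(x)\varphi(y)\,\dd x\,\dd y\geqslant0.
\end{equation*}
\end{enumerate}
By \eqref{A1}, $K\in W^{1,1}_{\rm loc}(\RR^2)$, so $K*\omega$ is of class $C^1$ whenever $\omega$ belongs to the space $L^\infty_c$ of bounded functions with compact support. Both assumptions hold for the following models (see Section \ref{sec:appl}), where $\mathbf K_0$ is the modified Bessel function.
\begin{itemize}
\item \textit{The Euler equation}: $K(r)=-\frac1{2\pi}\log r$ and $m\equiv1$.
\item \textit{The Euler-$\alpha$ equation} \cite{HMR,OS}, which also governs inviscid second-grade fluids:
\begin{equation*}
  -\Delta(1-\alpha^2\Delta)\psi=\omega,\qquad K(r)=-\tfrac1{2\pi}\big(\log r+\mathbf K_0(r/\alpha)\big).
\end{equation*}
\item \textit{Vortex blob models}: Krasny's kernel \cite{Kra}, for which $m(r)=r^2/(r^2+\delta^2)$, and the Gaussian blob, for which $m(r)=1-e^{-r^2/\delta^2}$.
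\item \textit{The fractional models} $\psi=(-\Delta)^{-s}\omega$ of \cite{PHS}, with $\frac12<s<2$. Here $m(r)=c_sr^{2s-2}$. The range $s<1$ corresponds to the generalized surface quasi-geostrophic (gSQG) equation.
\item \textit{The quasi-geostrophic shallow-water (QGSW) equation}, $K(r)=\frac1{2\pi}\mathbf K_0(\beta r)$, and \textit{the two-layer model with one active layer} \cite{PZF}, $K(r)=\frac1{2\pi}(-\log r+\vartheta\mathbf K_0(\beta r))$ with $\vartheta>0$.
\item \textit{The completely monotone convolution kernels} of Hmidi, Xue and Xue \cite{HXX23,HXX25}.
\end{itemize}

We call a nonzero function $\omega\in L^\infty_c$ a \textit{V-state with angular velocity} $\Omega$ if $\omega(e^{-i\Omega t}x)$ is a weak solution of \eqref{eq:AS}, that is, if
\begin{equation}\label{eq:V}
  \dv\Big(\omega\,\nabla^\perp\big(K*\omega+\tfrac\Omega2|x|^2\big)\Big)=0\quad\text{in the sense of distributions.}
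\end{equation}
It is \textit{stationary} if $\Omega=0$, and it is a \textit{patch} if it is the indicator function of a set. Radial functions solve \eqref{eq:V} for every $\Omega$. The rigidity problem, stated for the Euler and gSQG equations as Question 1 in \cite{GPSY}, asks when there are no other solutions.

\vskip1mm
\noindent
For the Euler equation the answer is known. Non-radial patches include the Kirchhoff ellipses, Burbea's branches \cite{Bur} and the doubly connected patches of \cite{DHMV}; see the surveys \cite{Gar26,Hmi26}. Fraenkel \cite{Fra} proved that a simply connected stationary patch is a disc. Hmidi \cite{Hmi15} treated simply connected patches with $\Omega=\frac12$ and, under a geometric condition, with $\Omega<0$. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} then removed all topological restrictions: a patch with $\Omega\notin(0,\frac12)$ is radial, and so is a smooth nonnegative V-state with $\Omega\leqslant0$. Sign-changing and less regular solutions are treated in \cite{FWZ,FWXZ}. In the stationary case the sign condition cannot be dropped \cite{GPS}.

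\vskip1mm
\noindent
For other kernels, moving planes \cite{Rei,LZ} and continuous Steiner symmetrization \cite{GPSY} give rigidity of patches when the stream function takes a single value on the whole boundary, as it does in the simply connected case. Holes change the picture. For the gSQG equation there are doubly connected non-radial patches with $\Omega<0$ \cite{DHH}, and G\'omez-Serrano \cite{GS} constructed stationary ones. Stationary patches of the QGSW equation are studied in \cite{BGR}. Rotating patches were constructed by Roulley \cite{Rou} for the Euler-$\alpha$ equation, and in \cite{HXX23,HXX25} for completely monotone kernels. To our knowledge, rigidity without restriction on the topology has not been established for any model of the above list other than Euler. The existing proofs use Talenti's comparison principle or the behavior of the Dirichlet integral under symmetrization, and so they are tied to the Laplacian.

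\vskip1mm
\noindent
Our main result identifies the kernels for which rigidity holds. Note that $m$ is nondecreasing exactly when $K$ is superharmonic in $\RR^2$.

\begin{theorem}\label{thm:main}
Let $K$ satisfy \eqref{A1}-\eqref{A2}. The following statements are equivalent.
\begin{enumerate}
\item The function $m$ is nondecreasing.
\item Every nonnegative stationary V-state is radial about some point.
\end{enumerate}
If \textup{(i)} fails, then for infinitely many $n$ there are non-radial, $n$-fold symmetric, nonnegative stationary V-states which are piecewise constant with three $C^1$ interfaces.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is part of a statement that also covers rotating solutions. When $m$ is nondecreasing we set $m_0\triangleq m(0^+)$ and $m_\infty\triangleq m(+\infty)\in(0,\infty]$.

\begin{theorem}\label{thm:rigid}
Let $K$ satisfy \eqref{A1}-\eqref{A2} with $m$ nondecreasing, and let $\omega$ be a V-state with angular velocity $\Omega$.
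\begin{enumerate}
\item If $\omega\geqslant0$ and $\Omega\leqslant0$, then $\omega$ is radial about some point. This point is the origin if $\Omega<0$.
\item If $m_\infty<\infty$, $\Omega>0$ and $m_\infty\,\omega\leqslant2\Omega$ almost everywhere, then $\omega$ is radial about the origin.
\end{enumerate}
\end{theorem}

For the models listed above this gives the following.

\begin{theorem}\label{thm:models}
\begin{enumerate}
\item For the Euler-$\alpha$ equation and for the Krasny and Gaussian blob models, every rotating patch with $\Omega\notin(0,\frac12)$ is radial, up to a translation when $\Omega=0$. The angular velocities of non-radial patches are dense in $(0,\frac12)$.
\item For $\psi=(-\Delta)^{-s}\omega$ with $\frac12<s<2$, all nonnegative stationary V-states are radial up to translation if and only if $s\geqslant1$.
\item The two-layer model has non-radial nonnegative stationary V-states for every $\vartheta>0$.
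\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\arabic*)]
\item Theorem \ref{thm:rigid} requires no regularity, so a patch may be any bounded measurable set. We claim no novelty for its conclusion in the Euler case, nor for the failure of rigidity in the gSQG and QGSW cases.
\item If $\psi=K*f(\psi)$, where $f\geqslant0$ is a bounded Borel function and $f(\psi)$ has compact support, then $f(\psi)$ solves \eqref{eq:V} with $\Omega=0$. Theorem \ref{thm:rigid} thus gives radial symmetry for the integral forms of $(-\Delta)^s\psi=f(\psi)$, $1<s<2$, and of $\alpha^2\Delta^2\psi-\Delta\psi=f(\psi)$. These equations have order greater than two, and $f$ need not be monotone.
\end{enumerate}
\end{remark}

Let us explain the proof of Theorem \ref{thm:rigid} when $\Omega=0$. As in \cite{GPSY}, we compute one first variation of the energy in two ways. What is new is the deformation and the reason for its sign. Let $\Phi$ be the exterior conformal map of the streamline through $x$, write $x=\Phi(\zeta)$ with $|\zeta|=1$, and set
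\begin{equation*}
  z_w(x)=w\,\Phi(\zeta/w),\qquad F(w)=\iint K\big(z_w(x)-z_w(y)\big)\omega(x)\omega(y)\,\dd x\,\dd y,\qquad |w|\leqslant1.
\end{equation*}
Since $z_w(x)$ is holomorphic in $w$ and $\omega\geqslant0$, the function $F$ is superharmonic. When $|w|=1$, the map $z_w$ slides each particle along its own streamline and then rotates the plane. By \eqref{A2}, this cannot lower the energy. The minimum principle therefore gives $F\geqslant F(1)$ in the whole disc, so the radial derivative of $F$ at $w=1$ is nonpositive. On the other hand, equation \eqref{eq:V} expresses this derivative as an average of nonnegative quantities that vanish only for circles. Hence the streamlines carrying vorticity are circles. The equality case of Hopf's lemma then leads to a common center.

\vskip0.5mm
\noindent
The transplantation of charges by conformal maps is a classical device, see P\'olya and Schiffer \cite{PS}, and the family $w\Phi(\zeta/w)$ is standard in the theory of univalent functions. The behavior of the logarithmic energy under holomorphic deformations is the mechanism behind Yamaguchi's theorem on capacity \cite{Yam}.

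\vskip0.5mm
\noindent
For the converse implication, observe that if $m$ decreases somewhere, then a ring of positive vorticity turns the fluid near its center backwards. A central disc of suitable strength then has a motionless boundary, and bifurcation points accumulate at that strength. As in \cite{GS}, we keep $\Omega=0$ and bifurcate with respect to a parameter of the radial state. The polar formulation, the matrix Fourier multiplier and the decoupling of the interfaces at high modes are used as in \cite{HXX25}. The spectral estimates obtained there from complete monotonicity are replaced here by the Cauchy--Schwarz inequality.

\vskip1mm
\noindent
Section \ref{sec:stream} brings the two cases of Theorem \ref{thm:rigid} to a common form and describes the streamlines. Section \ref{sec:energy} contains the main inequality, and Section \ref{sec:rigid} the proof of Theorem \ref{thm:rigid}. In Section \ref{sec:break} we construct the non-radial solutions and prove Theorem \ref{thm:main}. Section \ref{sec:appl} treats the examples, and Section \ref{sec:disc} lists what is left open. The classical theorems that we quote are stated in the Appendix.

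\vskip1mm
\noindent
\textit{Notation.} $B_r$ is the open disc of radius $r$ centered at the origin, $\DD=B_1$ and $\TT=\RR/2\pi\mathbb Z$. We write $\fint$ for the average over $\TT$, and $\langle G\rangle_s\triangleq\fint G(se^{i\theta})\,\dd\theta$. The uniform probability measure on $\partial B_r$ is $\sigma_r$. A density $q$ is identified with the measure $q\,\dd x$.

\section{Equilibria and their streamlines}\label{sec:stream}
In Sections \ref{sec:stream}-\ref{sec:rigid} we assume \eqref{A1}-\eqref{A2} and that $m$ is nondecreasing. With $K(0)\triangleq K(0^+)$, the kernel is superharmonic, and $\rho\triangleq-\Delta K$ is the radial nonnegative measure with $\rho(B_r)=m(r)$. Therefore
\begin{equation}\label{eq:basic}
  0\in\supp\rho,\qquad |\nabla K(x)|\leqslant\frac{m(L)}{2\pi|x|}\quad\text{for }0<|x|\leqslant L.
\end{equation}
We recall that any radial superharmonic function $G$ on $\RR^2$ satisfies
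\begin{equation}\label{eq:jensen}
  G(s)-G(t)=\frac1{2\pi}\int_s^t(-\Delta G)(B_\tau)\,\frac{\dd\tau}\tau,\qquad 0<s<t.
\end{equation}
In particular $G$ is nonincreasing, and $G(s)=G(t)$ forces $G$ to be harmonic in $B_t$.

\subsection{A common formulation}
\begin{definition}\label{def:eq}
A pair $(q,V)$ is an \textit{equilibrium} if the following conditions hold.
\begin{enumerate}[label=$(\mathbf{E}\arabic*)$,ref=$\mathbf{E}\arabic*$]
\item\label{E1} $q\in L^\infty_c$ is nonnegative and nonzero, and $\Psi\triangleq K*q+V$ tends to $-\infty$ at infinity.
\item\label{E2} $V\in C^1(\RR^2)$ is radial, $-\Delta V$ is nonnegative and locally bounded, and $\supp\Delta V=\RR^2\setminus B_{R_0}$ for some $R_0\in[0,\infty]$.
\item\label{E3} There are $t_0\in\RR$, $M\geqslant0$ and $R>0$ such that $\cD\triangleq\{\Psi>t_0\}$ is contained in $B_R$,
\begin{equation*}
  \dv(q\nabla^\perp\Psi)=0\ \text{ in }\cD,\qquad q=M\mathbf 1_{B_R}\ \text{ a.e. outside }\cD.
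\end{equation*}
\end{enumerate}
\end{definition}
Note that $V$ is constant in $B_{R_0}$ and that $\Psi$ is superharmonic in $\RR^2$.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item In case \textup{(i)} of Theorem \ref{thm:rigid}, $(\omega,\frac\Omega2|x|^2)$ is an equilibrium with $M=0$. Moreover, $R_0=0$ if $\Omega<0$.
\item In case \textup{(ii)}, let $M\triangleq2\Omega/m_\infty$ and $\Psi\triangleq-K*\omega-\frac\Omega2|x|^2$. For $t_0$ sufficiently negative, $\cD=\{\Psi>t_0\}$ contains $\supp\omega$ and has the form $\{re^{i\theta}:0\leqslant r<\varrho(\theta)\}$ with $\varrho$ continuous and positive. Whenever $\cD\subset B_R$, the pair
\begin{equation*}
  q=M\mathbf 1_{B_R}-\omega,\qquad V=-M\,K*\mathbf 1_{B_R}-\tfrac\Omega2|x|^2
\end{equation*}
is an equilibrium with these $\Psi$, $t_0$, $M$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
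\textbf{(i)} We have $K(r)\leqslant K(1)-\frac{m(1)}{2\pi}\log r$ for $r\geqslant1$, so $\Psi\to-\infty$. Take $t_0<\min_{\supp\omega}\Psi$ and $R$ large. Condition \eqref{E2} holds with $R_0=\infty$ if $\Omega=0$, and with $R_0=0$ if $\Omega<0$.

\noindent\textbf{(ii)} Since $m_\infty<\infty$, we have $x\cdot\nabla\Psi=-\Omega|x|^2+O(1)$ at infinity. This gives $\Psi\to-\infty$ and the description of $\cD$. Clearly $q\geqslant0$, $q\not\equiv0$ and $K*q+V=\Psi$, and \eqref{E3} follows from \eqref{eq:V}. Finally,
\begin{equation*}
  -\Delta V(x)=M\big(m_\infty-\rho*\mathbf 1_{B_R}(x)\big)=M\rho\big(\{z:|x-z|\geqslant R\}\big).
\end{equation*}
Let $\ell\triangleq\sup\{|z|:z\in\supp\rho\}\in[0,\infty]$. As $\rho$ is radial, the right-hand side vanishes when $|x|+\ell<R$ and is positive when $|x|+\ell>R$. Thus \eqref{E2} holds with $R_0=\max\{R-\ell,0\}$.
\end{proof}

\subsection{Structure of the streamlines}
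From now on $(q,V)$ is an equilibrium. The function $\Delta\Psi=-\rho*q+\Delta V$ is locally bounded, so $\Psi\in W^{2,p}_{\rm loc}$ for every $p<\infty$, and in particular $\Psi\in C^{1,1/2}_{\rm loc}$. Let $\cU$ be the set of points $x\in\cD$ such that $\Psi(x)$ is a regular value of $\Psi$. It is open, because $\{\Psi\geqslant t_0\}$ is compact. For $x\in\cU$, the connected component $\gamma_x$ of $\{\Psi=\Psi(x)\}$ through $x$ is a Jordan curve of class $C^{1,1/2}$. We call it the \textit{streamline} of $x$ and denote its outer unit normal by $\mathbf n$.

\begin{lemma}\label{lem:stream}
\begin{enumerate}
\item The set $\cU$ is a countable disjoint union of open sets $\mathcal A_j$, each with $C^1$ coordinates $(t,s)\in I_j\times\TT$, where $I_j$ is an open interval and $t=\Psi$. The curves $\gamma_{j,t}\triangleq\mathcal A_j\cap\{\Psi=t\}$ are streamlines, and $\nabla\Psi=-|\nabla\Psi|\,\mathbf n$ on them.
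\item There are bounded Borel functions $f_j\geqslant0$ such that $q=f_j(\Psi)$ a.e. in $\mathcal A_j$.
\item We have $q=0$ a.e. in $\cD\setminus\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:stream}]
\textbf{(i)} Let $I$ be a connected component of the open set $\Psi(\cU)$. Choose a smooth vector field $Y$ on $\Psi^{-1}(I)$ with $Y\cdot\nabla\Psi>0$. Since $\Psi:\Psi^{-1}(I)\to I$ is proper, each trajectory of $Y$ crosses each level exactly once, and transversally. This identifies $\Psi^{-1}(I)$ with the product of $I$ and one level set, and that level set is a finite union of streamlines. By the minimum principle, $\Psi\geqslant t$ inside $\gamma_{j,t}$, which determines the direction of $\nabla\Psi$.

\noindent\textbf{(ii)} By density, the equation in \eqref{E3} may be tested with any $\varphi\in C^1_c(\mathcal A_j)$. In the coordinates $(t,s)$ it reads $\iint q\,\partial_s\varphi\,\dd t\,\dd s=0$. Hence $q$ depends only on $t$.

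\noindent\textbf{(iii)} By Lemma \ref{lem:sard} and the coarea formula, $\nabla\Psi=0$ a.e. in $\cD\setminus\cU$. As $\nabla\Psi\in W^{1,p}_{\rm loc}$, it follows that $\Delta\Psi=0$, and therefore $\rho*q=0$, a.e. in this set. With $q_0\triangleq q\mathbf 1_{\cD\setminus\cU}$ we get
\begin{equation*}
  0=\int q_0\,(\rho*q)\,\dd x\geqslant\int\Big(\int q_0(x)q_0(x-z)\,\dd x\Big)\dd\rho(z).
\end{equation*}
The inner integral is a continuous nonnegative function of $z$, equal to $\|q_0\|_{L^2}^2$ at the point $0\in\supp\rho$. Hence $q_0=0$.
\end{proof}

\subsection{Conformal deformation of a streamline}
For a streamline $\gamma$, let
\begin{equation*}
  \Phi_\gamma(\zeta)=c\,\zeta+a_0+\sum_{n\geqslant1}a_n\zeta^{-n},\qquad c>0,
\end{equation*}
be the conformal map from $\{|\zeta|>1\}$ onto the exterior of $\gamma$. By Lemma \ref{lem:conf}-(i), the holomorphic function $g_\gamma(v)\triangleq v\,\Phi_\gamma(1/v)$ is of class $C^1$ on $\overline\DD$. We set
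\begin{equation*}
  \Lambda(\gamma)\triangleq\max_{\overline\DD}|g_\gamma'|<\infty,\qquad
  D(\gamma)\triangleq2\pi\sum_{n\geqslant1}n(n+1)|a_n|^2 .
\end{equation*}
Thus $D(\gamma)=0$ exactly when $\gamma$ is a circle, in which case $a_0$ is its center and $c$ its radius. For $x\in\cU$ and $w\in\overline\DD$ we define
\begin{equation}\label{eq:Z}
  Z_w(x)\triangleq\zeta\,g_{\gamma_x}(w\overline\zeta)=w\,\Phi_{\gamma_x}(\zeta/w),\qquad\text{where }\ \zeta\triangleq\Phi_{\gamma_x}^{-1}(x)\in\partial\DD.
\end{equation}

\begin{lemma}\label{lem:Z}
The map $(w,x)\mapsto Z_w(x)$ is continuous on $\overline\DD\times\cU$, and the functions $x\mapsto\Lambda(\gamma_x)$ and $x\mapsto D(\gamma_x)$ are lower semicontinuous. Moreover:
\begin{enumerate}
\item $w\mapsto Z_w(x)$ is holomorphic in $\DD$ and $\Lambda(\gamma_x)$-Lipschitz on $\overline\DD$, and $Z_1(x)=x$;
\item $\overline wZ_w(x)\in\gamma_x$ when $|w|=1$;
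\item the field $X\triangleq\partial_wZ_w|_{w=1}$ satisfies $\int_\gamma X\cdot\mathbf n\,\dd s=-D(\gamma)$ on every streamline $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
By Lemma \ref{lem:conf}-(ii), $t\mapsto g_{\gamma_{j,t}}$ is continuous with values in $C(\overline\DD)$. Hence $(t,\zeta)\mapsto\Phi_{\gamma_{j,t}}(\zeta)$ is a continuous proper bijection from $I_j\times\partial\DD$ onto $\mathcal A_j$, thus a homeomorphism. The continuity of $Z$ follows. The functions $\Lambda$ and $D$ are suprema of continuous functions, namely of $|g_\gamma'(v)|$ for $v\in\DD$ and of the partial sums.

Points (i) and (ii) can be read off \eqref{eq:Z}. For (iii), write $\Phi=\Phi_\gamma$ and $\zeta=e^{i\theta}$. Then $X=g_\gamma'(\overline\zeta)=x-\zeta\Phi'(\zeta)$ and $\mathbf n\,\dd s=\zeta\Phi'(\zeta)\,\dd\theta$. The area enclosed by $\gamma$ is $\pi(c^2-\sum n|a_n|^2)$, and $\int_\gamma x\cdot\mathbf n\,\dd s$ is twice this area. By Parseval's identity,
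\begin{equation*}
  \int_\gamma X\cdot\mathbf n\,\dd s
  =2\pi\Big(c^2-\sum_{n\geqslant1}n|a_n|^2\Big)-2\pi\Big(c^2+\sum_{n\geqslant1}n^2|a_n|^2\Big)=-D(\gamma).\qedhere
\end{equation*}
\end{proof}

\section{Analysis of the energy}\label{sec:energy}
The maps $Z_w$ need not be injective or Lipschitz in $x$, and $K$ may be singular. We therefore mollify the kernel, at the same scale as the increment in $w$.

\subsection{The regularized energy}
Fix a radial function $0\leqslant\chi\in C_c^\infty(B_{1/2})$ with integral one. For $0<\eps<\frac12$ let $\chi_\eps\triangleq\eps^{-2}\chi(\cdot/\eps)$ and $K_\eps\triangleq K*\chi_\eps*\chi_\eps$. This kernel is smooth, radial and superharmonic. By \eqref{eq:basic},
\begin{equation}\label{eq:gradK}
  |\nabla K_\eps(x)|\leqslant\frac{C_L}{|x|+\eps}\qquad\text{for }|x|\leqslant L.
\end{equation}
For a finite signed measure $\nu$ with compact support, we set
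\begin{equation*}
  \cE_\eps(\nu)\triangleq\iint K_\eps(x-y)\,\dd\nu(x)\,\dd\nu(y),\qquad \cH_\eps(\nu)\triangleq\cE_\eps(\nu)+2\int V\,\dd\nu .
\end{equation*}
Both functionals are invariant under rotations about the origin. Applying \eqref{A2} to $\chi_\eps*\nu$, we see that
\begin{equation}\label{eq:pos}
  \cE_\eps(\nu)\geqslant0\qquad\text{whenever }\nu(\RR^2)=0.
\end{equation}

\begin{lemma}\label{lem:expand}
For each $L>0$ there is $C>0$ such that every nonnegative measure $\nu$ on $\overline{B_L}$ with the same mass as $q$ satisfies
\begin{equation*}
  \cH_\eps(\nu)-\cH_\eps(q)\geqslant\cE_\eps(\nu-q)+2\int\Psi\,\dd(\nu-q)-C\eps^2 .
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
The left-hand side equals $\cE_\eps(\nu-q)+2\int(K_\eps*q+V)\,\dd(\nu-q)$. The Laplacian of $K*q$ is locally bounded. Hence the mean of $K*q$ over a circle of radius at most $\eps$ differs from its value at the center by $O(\eps^2)$, and $|K_\eps*q-K*q|\leqslant C\eps^2$ on bounded sets.
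\end{proof}

\subsection{The main inequality}
We need Hopf's lemma with a constant that does not depend on the function.

\begin{lemma}\label{lem:hopf}
Let $G\geqslant0$ be continuous on $\overline\DD$ and superharmonic in $\DD$. Then, for $0<\eps<\frac12$,
\begin{equation*}
  \langle G\rangle_1\leqslant\langle G\rangle_{1/2}\leqslant\frac5\eps\,G(1-\eps).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:hopf}]
Circular means of superharmonic functions are nonincreasing, which is the first inequality. Comparison with the Poisson integral in $B_{1/2}$ gives $G\geqslant\frac13\langle G\rangle_{1/2}$ on $\partial B_{1/4}$. By the minimum principle,
\begin{equation*}
  G(w)\geqslant\frac{\log(1/|w|)}{3\log4}\,\langle G\rangle_{1/2}\qquad\text{for }\tfrac14\leqslant|w|\leqslant1.
\end{equation*}
We conclude by using $3\log4<5$ and $-\log(1-\eps)\geqslant\eps$.
\end{proof}

\begin{definition}\label{def:adm}
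A Borel map $(w,x)\in\overline\DD\times B_R\mapsto z_w(x)\in\CC$ is an \textit{admissible deformation} if:
\begin{enumerate}
\item $w\mapsto z_w(x)$ is holomorphic in $\DD$ and $N$-Lipschitz on $\overline\DD$, with $N$ independent of $x$;
\item for every $x$, we have $z_1(x)=x$ and the limit $X(x)\triangleq\lim_{\eps\to0^+}\eps^{-1}(x-z_{1-\eps}(x))$ exists;
\item for every $w\in\partial\DD$,
\begin{equation*}
  \mathsf e(w)\triangleq\int\Big(\Psi\big(\overline wz_w(x)\big)-\Psi(x)\Big)q(x)\,\dd x\geqslant0 .
\end{equation*}
\end{enumerate}
We then set $F_\eps(w)\triangleq\cH_\eps\big((z_w)_\#q\big)$, where $(z_w)_\#q$ is the image of the measure $q$ under $z_w$.
\end{definition}

\begin{proposition}\label{prop:key}
Every admissible deformation satisfies
\begin{equation*}
  2\langle\mathsf e\rangle_1\leqslant\limsup_{\eps\to0^+}\Big(\langle F_\eps\rangle_{1/2}-\cH_\eps(q)\Big)\leqslant-10\int X\cdot\nabla\Psi\;q\,\dd x .
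\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We have $F_\eps(1)=\cH_\eps(q)$ and
\begin{equation*}
  F_\eps(w)=\iint K_\eps\big(z_w(x)-z_w(y)\big)q(x)q(y)\,\dd x\,\dd y+2\int V\big(z_w(x)\big)q(x)\,\dd x .
\end{equation*}
A continuous superharmonic function of a holomorphic function is superharmonic. Since $q\geqslant0$, it follows that $F_\eps$ is continuous on $\overline\DD$ and superharmonic in $\DD$.

For $|w|=1$, rotation invariance gives $F_\eps(w)=\cH_\eps((\overline wz_w)_\#q)$. All these measures are supported in $\overline{B_{R+2N}}$. By Lemma \ref{lem:expand} and \eqref{eq:pos},
\begin{equation*}
  G_\eps(w)\triangleq F_\eps(w)-F_\eps(1)+C\eps^2\geqslant2\mathsf e(w)\geqslant0\qquad\text{for }|w|=1 .
\end{equation*}
By the minimum principle, $G_\eps\geqslant0$ on $\overline\DD$. Lemma \ref{lem:hopf} then yields
\begin{equation}\label{eq:hopf}
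  2\langle\mathsf e\rangle_1\leqslant\langle F_\eps\rangle_{1/2}-\cH_\eps(q)+C\eps^2\leqslant5\,\frac{F_\eps(1-\eps)-F_\eps(1)}\eps+5C\eps .
\end{equation}

It remains to find the limit of the difference quotient. Write $z_{1-\eps}(x)-z_{1-\eps}(y)=x-y+h_\eps$. Then $|h_\eps|\leqslant2N\eps$ and $h_\eps/\eps\to X(y)-X(x)$. For $0\leqslant\tau\leqslant1$ we have $|x-y|\leqslant(2N+1)(|x-y+\tau h_\eps|+\eps)$. Hence, by \eqref{eq:gradK},
\begin{equation*}
  \frac{|K_\eps(x-y+h_\eps)-K_\eps(x-y)|}\eps\leqslant\frac{C'}{|x-y|},
\end{equation*}
with $C'$ independent of $\eps$. The right-hand side is integrable on $B_R\times B_R$. Moreover, $\nabla K_\eps\to\nabla K$ locally uniformly in $\RR^2\setminus\{0\}$. By dominated convergence and the oddness of $\nabla K$,
\begin{align*}
  \lim_{\eps\to0^+}\frac{F_\eps(1-\eps)-F_\eps(1)}\eps
  &=-\iint\nabla K(x-y)\cdot\big(X(x)-X(y)\big)q(x)q(y)\,\dd x\,\dd y-2\int X\cdot\nabla V\,q\,\dd x\\
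  &=-2\int X\cdot\nabla\Psi\;q\,\dd x .
\end{align*}
The result follows by letting $\eps\to0^+$ in \eqref{eq:hopf}.
\end{proof}

\section{Rigidity for superharmonic kernels}\label{sec:rigid}
We apply Proposition \ref{prop:key} twice, first to the shape of the streamlines and then to their position.

\subsection{The streamlines are circles}
\begin{proposition}\label{prop:circles}
Let $(q,V)$ be an equilibrium. For $q$-almost every $x\in\cD$, we have $x\in\cU$ and $\gamma_x$ is a circle. If $M>0$, then $\cD\setminus\overline w\cD$ is a null set for almost every $w\in\partial\DD$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:circles}]
For $N\geqslant R$, let $\cU_N\triangleq\{x\in\cU:\Lambda(\gamma_x)\leqslant N\}$. These Borel sets are unions of streamlines, and they increase to $\cU$. Define
\begin{equation*}
  z_w(x)\triangleq
  \begin{cases}
    Z_w(x),& x\in\cU_N,\\
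    wx,& x\in\cD\setminus\cU_N,\\
    x,& x\in B_R\setminus\cD .
  \end{cases}
\end{equation*}
By Lemma \ref{lem:Z}, the first two conditions of Definition \ref{def:adm} hold, and $\Psi(\overline wz_w(x))=\Psi(x)$ for $x\in\cD$ and $|w|=1$. Since $B_R$ is invariant under rotations and $|\overline w\cD|=|\cD|$,
\begin{align*}
  \mathsf e(w)&=M\int_{B_R\setminus\cD}\big(\Psi(\overline wx)-\Psi(x)\big)\dd x
  =M\int_\cD(\Psi-t_0)\,\dd x-M\int_{\overline w\cD}(\Psi-t_0)\,\dd x\\
  &=M\int_{\cD\setminus\overline w\cD}(\Psi-t_0)\,\dd x+M\int_{\overline w\cD\setminus\cD}(t_0-\Psi)\,\dd x .
\end{align*}
Both terms on the last line are nonnegative, so the deformation is admissible. Note that $\mathsf e$ does not depend on $N$.

By the coarea formula, Lemma \ref{lem:stream} and Lemma \ref{lem:Z}-(iii),
\begin{equation*}
  -\int_{\cU_N}X\cdot\nabla\Psi\;q\,\dd x=-\sum_j\int_{I_{j,N}}f_j(t)D(\gamma_{j,t})\,\dd t,
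  \qquad I_{j,N}\triangleq\{t\in I_j:\Lambda(\gamma_{j,t})\leqslant N\}.
\end{equation*}
We also have $X(x)=x$ on $\cD\setminus\cU_N$ and $X=0$ outside $\cD$. Proposition \ref{prop:key} therefore gives
\begin{equation*}
  \frac15\langle\mathsf e\rangle_1+\sum_j\int_{I_{j,N}}f_j(t)D(\gamma_{j,t})\,\dd t\leqslant\int_{\cD\setminus\cU_N}|x\cdot\nabla\Psi|\,q\,\dd x .
\end{equation*}
By Lemma \ref{lem:stream}-(iii), the right-hand side tends to zero as $N\to\infty$. Hence $f_j(t)D(\gamma_{j,t})=0$ for every $j$ and almost every $t\in I_j$. Together with Lemma \ref{lem:stream}, this is the first assertion. We also obtain $\langle\mathsf e\rangle_1=0$, which gives the second one because $\Psi>t_0$ in $\cD$.
\end{proof}

\subsection{The circles are concentric}
\begin{proposition}\label{prop:center}
Let $(q,V)$ be an equilibrium such that $q=0$ a.e. outside $\cD$. Then $q$ is radial about some point. If $R_0=0$, this point is the origin.
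\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:center}]
Let $\mathcal C$ be the Borel set of points $x\in\cU$ such that $\gamma_x$ is a circle. By Proposition \ref{prop:circles}, it carries the measure $q$. For $x\in\mathcal C$, let $a(x)$ and $r(x)$ be the center and the radius of $\gamma_x$. These are bounded Borel functions, and we extend $a$ by zero. The deformation
\begin{equation*}
  z_w(x)\triangleq x+(w-1)a(x)
\end{equation*}
agrees with $Z_w$ on $\mathcal C$. It is admissible, with $\mathsf e=0$ and $X=a$. As $a$ is constant on each streamline, the coarea formula gives $\int a\cdot\nabla\Psi\,q\,\dd x=0$. By Proposition \ref{prop:key},
\begin{equation}\label{eq:equality}
  \limsup_{\eps\to0^+}\Big(\langle F_\eps\rangle_{1/2}-\cH_\eps(q)\Big)\leqslant0 .
\end{equation}

\noindent\textbf{Step 1: averaging along the circles.}
For $0<s\leqslant1$ and $\theta\in\TT$, let $\nu_{s,\theta}$ be the image of $q$ under
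\begin{equation*}
  x\mapsto e^{-i\theta}z_{se^{i\theta}}(x)=s\,a(x)+e^{-i\theta}\big(x-a(x)\big),
\end{equation*}
and let $\nu_s\triangleq\fint\nu_{s,\theta}\,\dd\theta$. Thus $\nu_s$ spreads the mass located at $x$ uniformly over the circle with center $s\,a(x)$ and radius $r(x)$. By \eqref{eq:pos},
\begin{equation}\label{eq:avg}
  \langle F_\eps\rangle_s=\fint\cH_\eps(\nu_{s,\theta})\,\dd\theta=\cH_\eps(\nu_s)+\fint\cE_\eps(\nu_{s,\theta}-\nu_s)\,\dd\theta\geqslant\cH_\eps(\nu_s).
\end{equation}
In what follows we abbreviate $r=r(x)$, $r'=r(y)$ and $d=a(x)-a(y)$. Then
\begin{equation}\label{eq:Hs}
  \cH_\eps(\nu_s)=\iint(K_\eps*\sigma_r*\sigma_{r'})(sd)\,q(x)q(y)\,\dd x\,\dd y+2\int(V*\sigma_r)\big(s\,a(x)\big)\,q(x)\,\dd x .
\end{equation}
The two convolutions are radial and superharmonic, so both integrands are nonincreasing in $s$. Next, $\int\Psi\,\dd(\nu_1-q)=0$ because $\Psi$ is constant on each $\gamma_x$. Lemma \ref{lem:expand} and \eqref{eq:avg} now give
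\begin{equation*}
  \langle F_\eps\rangle_{1/2}-\cH_\eps(q)\geqslant\big(\cH_\eps(\nu_{1/2})-\cH_\eps(\nu_1)\big)+\cE_\eps(\nu_1-q)-C\eps^2 .
\end{equation*}
The first two terms on the right are nonnegative. In view of \eqref{eq:equality},
\begin{equation}\label{eq:two}
  \cE_\eps(\nu_1-q)\to0\qquad\text{and}\qquad\cH_\eps(\nu_{1/2})-\cH_\eps(\nu_1)\to0\qquad\text{as }\eps\to0^+ .
\end{equation}

\noindent\textbf{Step 2: consequences of \eqref{eq:two}.}
Let $\varphi\in C_c^\infty$ have zero integral. By \eqref{eq:pos} and the Cauchy--Schwarz inequality,
\begin{equation*}
  \Big|\int\varphi\;K_\eps*(\nu_1-q)\,\dd x\Big|^2\leqslant\cE_\eps(\varphi)\,\cE_\eps(\nu_1-q)\to0 .
\end{equation*}
Hence $K*\nu_1-K*q$ is constant almost everywhere. Two superharmonic functions that agree almost everywhere are equal, so
\begin{equation}\label{eq:Psi-nu}
  \Psi=K*\nu_1+V+\text{const}\qquad\text{everywhere in }\RR^2 .
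\end{equation}

By the second limit in \eqref{eq:two}, formula \eqref{eq:Hs} and Fatou's lemma, the function $K*\sigma_r*\sigma_{r'}$ takes the same value at $d/2$ and at $d$, for $q\otimes q$-almost every $(x,y)$. If $d\neq0$, then \eqref{eq:jensen} shows that $\rho*\sigma_r*\sigma_{r'}$ vanishes in $B_{|d|}$. The support of $\sigma_r*\sigma_{r'}$ is $\{|r-r'|\leqslant|z|\leqslant r+r'\}$. Therefore
\begin{equation}\label{eq:gap}
  d\neq0\quad\Longrightarrow\quad\supp\rho\cap\big\{z:\ |r-r'|-|d|<|z|<r+r'+|d|\big\}=\emptyset .
\end{equation}
Since $0\in\supp\rho$, we deduce that
\begin{equation}\label{eq:nested}
  |d|\leqslant|r-r'|\qquad\text{for $q\otimes q$-almost every }(x,y).
\end{equation}
In the same way, for $q$-almost every $x$ with $a(x)\neq0$, the support of $\Delta V$ misses the set $\{r-|a(x)|<|z|<r+|a(x)|\}$. By \eqref{E2}, for $q$-almost every $x$,
\begin{equation}\label{eq:Vconst}
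  a(x)=0\qquad\text{or}\qquad r(x)+|a(x)|\leqslant R_0 .
\end{equation}
In both cases $V$ is constant on $\gamma_x$.

\vskip1mm
\noindent\textbf{Step 3: an equation for the centers.}
The function $\Psi$ is also constant on $\gamma_x$. We take the first Fourier coefficient of \eqref{eq:Psi-nu} on this circle. Fubini's theorem applies because $K$ is bounded below on bounded sets and $K*\nu_1$ is continuous. For $q$-almost every $x$ we get
\begin{equation*}
  \int I(x,y)\,q(y)\,\dd y=0,\qquad I(x,y)\triangleq\fint\!\!\fint K\big(d+re^{i\theta}-r'e^{i\eta}\big)\,e^{i\theta}\,\dd\eta\,\dd\theta .
\end{equation*}
If $d=0$, the average in $\eta$ does not depend on $\theta$, so $I(x,y)=0$. Suppose that $d\neq0$. By \eqref{eq:gap}, $m$ equals the constant $\overline m\triangleq m(\max\{r,r'\})$ on the interval $(|r-r'|-|d|,r+r'+|d|)$. On the closure of this interval, which contains the moduli of all the arguments above, we have $K=\text{const}-\frac{\overline m}{2\pi}\log|\cdot|$. Hence
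\begin{equation*}
  I(x,y)=-\frac{\overline m}{2\pi}\fint\log\max\big\{|d+re^{i\theta}|,r'\big\}\,e^{i\theta}\,\dd\theta .
\end{equation*}
By \eqref{eq:nested} we have $r\neq r'$, and the maximum equals $r'$ if $r'>r$, and $|d+re^{i\theta}|$ if $r'<r$. Since $\fint\log|d+re^{i\theta}|\,e^{i\theta}\,\dd\theta=d/(2r)$ for $|d|<r$, we find in all cases
\begin{equation*}
  I(x,y)=-\frac{m(r)}{4\pi r}\;d\;\mathbf 1_{\{r'<r\}} .
\end{equation*}
As $m>0$, it follows that
\begin{equation}\label{eq:bary}
  \int_{\{r(y)<r(x)\}}\big(a(x)-a(y)\big)\,q(y)\,\dd y=0\qquad\text{for $q$-almost every }x .
\end{equation}

\noindent\textbf{Step 4: conclusion.}
By \eqref{eq:nested}, $a$ is $q$-essentially constant on each set $\{y:r(y)=s\}$. Up to a $q$-null set, such a set lies in a single circle, so it has no mass. Consequently,
\begin{equation*}
  \mathcal M(s)\triangleq\int_{\{r(y)<s\}}q\,\dd y,\qquad\mathcal B(s)\triangleq\int_{\{r(y)<s\}}a\,q\,\dd y
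\end{equation*}
are continuous functions of bounded variation, and $\mathcal M(r(x))>0$ for $q$-almost every $x$. Let $b\triangleq\mathcal B/\mathcal M$ on the interval $\{\mathcal M>0\}$. By \eqref{eq:bary}, $a(x)=b(r(x))$ for $q$-almost every $x$, whence $\dd\mathcal B=b\,\dd\mathcal M$. It follows that $\dd b=\mathcal M^{-1}(\dd\mathcal B-b\,\dd\mathcal M)=0$. Thus $a$ equals a constant $a_*$, $q$-almost everywhere.

The measure $q$ is therefore carried by streamlines that are circles centered at $a_*$. By Lemma \ref{lem:stream}-(ii), $q$ has a representative that is constant on each of them and zero elsewhere. Hence $q$ is radial about $a_*$. If $R_0=0$, then $a_*=0$ by \eqref{eq:Vconst}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
Part (i) follows from Lemma \ref{lem:reduce}-(i) and Proposition \ref{prop:center}.

For part (ii), take $t_0$ as in Lemma \ref{lem:reduce}-(ii), and take $R$ large. Since $M>0$, Proposition \ref{prop:circles} shows that the function $\varrho$ describing $\partial\cD$ is constant. Thus $\cD=B_{R'}$ for some $R'>0$. We now use Lemma \ref{lem:reduce}-(ii) again, with the same $t_0$ and with $R=R'$. The function $\Psi$ is unchanged, and the new density $q=M\mathbf 1_{B_{R'}}-\omega$ vanishes outside $\cD$. By Proposition \ref{prop:center}, it is radial about some point $a_*$. Since $\supp\omega$ is a compact subset of $B_{R'}$, the convex hull of $\supp q$ is $\overline{B_{R'}}$. Hence $a_*=0$, and $\omega$ is radial. \qed

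\section{Symmetry breaking}\label{sec:break}
In this section we assume only \eqref{A1}-\eqref{A2}. By Fubini's theorem, \eqref{A1} gives $\int_0^1|K(r)|\,\dd r<\infty$. For $x=|x|e^{i\theta}$, $s\geqslant0$ and $|\eta|\leqslant\pi$ we have $|x-se^{i(\theta+\eta)}|\geqslant|x||\eta|/\pi$. Since $K$ is monotone, it follows that
\begin{equation}\label{eq:major}
  \big|K\big(x-se^{i(\theta+\eta)}\big)\big|\leqslant C+|K(c|\eta|)|\in L^1(-\pi,\pi),
\end{equation}
uniformly for $x$ in a compact subset of $\RR^2\setminus\{0\}$ and for bounded $s$. For $r,s>0$ and $n\geqslant1$ we may thus define
\begin{equation*}
  \lambda_n(r,s)\triangleq\int_\TT K\big(|r-se^{i\eta}|\big)\cos(n\eta)\,\dd\eta=\lambda_n(s,r).
\end{equation*}
We have $\lambda_1(r,s)>0$ because $K$ is strictly decreasing, and $\lambda_n(r,s)\to0$ as $n\to\infty$ by the Riemann--Lebesgue lemma. The divergence theorem gives
\begin{equation}\label{eq:disc}
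  \partial_r(K*\mathbf 1_{B_s})(r)=-s\,\lambda_1(r,s).
\end{equation}

\subsection{Boundary equation and linearization}
Fix radii $0<r_1<\dots<r_N$. For real numbers $c_1,\dots,c_N$ and a small $h=(h_1,\dots,h_N)\in C(\TT)^N$, let
\begin{equation}\label{eq:ansatz}
  \omega=\sum_{j=1}^Nc_j\mathbf 1_{D_j},\qquad
  D_j\triangleq\Big\{se^{i\theta}:0\leqslant s<\sqrt{r_j^2+2h_j(\theta)}\Big\},
\end{equation}
and let $x_j(\theta)\triangleq(r_j^2+2h_j(\theta))^{1/2}e^{i\theta}$ parametrize $\partial D_j$. The function $K*\omega+\frac\Omega2|x|^2$ is constant on each $\partial D_k$ if and only if
\begin{equation*}
  \mathbf F_k(h)\triangleq\Pi\big[(K*\omega)\circ x_k+\Omega\,h_k\big]=0,\qquad k=1,\dots,N,
\end{equation*}
where $\Pi$ subtracts the mean over $\TT$. For $n\geqslant2$, let $\mathbf X_n\subset C(\TT)^N$ be the subspace of even, $\frac{2\pi}n$-periodic functions with zero mean. By symmetry, $\mathbf F=(\mathbf F_k)_k$ maps a neighborhood of $0$ in $\mathbf X_n$ into $\mathbf X_n$, and $\mathbf F(0)=0$. We set
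\begin{equation}\label{eq:Q}
  U_k\triangleq\sum_{j=1}^Nc_j\frac{r_j}{r_k}\lambda_1(r_k,r_j)-\Omega,\qquad
  \mathbf Q_n\triangleq-\diag(U_1,\dots,U_N)+\big(c_j\lambda_n(r_k,r_j)\big)_{k,j}.
\end{equation}
By \eqref{eq:disc}, $U_k$ is the angular velocity of the radial flow on $\partial B_{r_k}$, measured in the rotating frame.

\begin{lemma}\label{lem:lin}
The map $\mathbf F$ is of class $C^1$ near $0$. Its derivative $\mathbf L$ at $0$ is the sum of $-\diag(U_k)$ and a compact operator, and
\begin{equation*}
  \mathbf L\big(v\cos(ln\theta)\big)=(\mathbf Q_{ln}v)\cos(ln\theta),\qquad v\in\RR^N,\ l\geqslant1 .
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
In polar coordinates,
\begin{equation*}
  P_j(h_j,x)\triangleq(K*\mathbf 1_{D_j})(x)=\int_\TT\int_0^{r_j^2/2+h_j(\eta)}K\big(x-\sqrt{2\tau}\,e^{i\eta}\big)\,\dd\tau\,\dd\eta .
\end{equation*}
For $h_j$ small and $x$ in a compact annulus around the origin, the partial derivatives are
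\begin{equation*}
  \nabla_xP_j=\int_{D_j}\nabla K(x-y)\,\dd y,\qquad
  \partial_{h_j}P_j[g]=\int_\TT K\big(x-x_j(\eta)\big)g(\eta)\,\dd\eta .
\end{equation*}
The first is uniformly continuous in $(h_j,x)$ because $\nabla K\in L^1_{\rm loc}$. The second is uniformly continuous in operator norm. Indeed, by \eqref{eq:major} the angles $\eta$ close to $\arg x$ give a uniformly small contribution, and for the other angles we use the continuity of $K$ away from the origin. By the chain rule, applied uniformly in $\theta$, the map $h\mapsto P_j(h_j,x_k(\cdot))$ is of class $C^1$ with values in $C(\TT)$. At $h=0$, formula \eqref{eq:disc} gives
\begin{equation*}
  (\mathbf Lg)_k(\theta)=-U_kg_k(\theta)+\sum_{j=1}^Nc_j\int_\TT K\big(|r_k-r_je^{i\eta}|\big)\,g_j(\theta+\eta)\,\dd\eta .
\end{equation*}
Convolution with an integrable function is compact on $C(\TT)$, and the lemma follows.
\end{proof}

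\begin{proposition}\label{prop:bif}
Let $(c_1,\dots,c_N,\Omega)$ depend affinely on a real parameter $\kappa$, and let $n\geqslant2$. Suppose that at $\kappa=\kappa_*$ all the $c_k$ and all the $U_k$ are nonzero, that $\kappa\mapsto\det\mathbf Q_n$ has a simple zero, and that $\det\mathbf Q_{ln}\neq0$ for $l\geqslant2$. Then there are non-radial $n$-fold symmetric V-states of the form \eqref{eq:ansatz}, with $C^1$ interfaces and with $(\kappa,h)$ arbitrarily close to $(\kappa_*,0)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:bif}]
The map $\mathbf F$ is affine in $\kappa$, so Lemma \ref{lem:lin} provides the regularity required in Theorem \ref{thm:CR}. At $\kappa_*$ the operator $\mathbf L$ is Fredholm of index zero, since no $U_k$ vanishes. We have
\begin{equation*}
  0\neq\partial_\kappa\det\mathbf Q_n=\operatorname{tr}\big(\operatorname{adj}(\mathbf Q_n)\,\partial_\kappa\mathbf Q_n\big).
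\end{equation*}
Hence $\mathbf Q_n$ has rank $N-1$, and $\operatorname{adj}(\mathbf Q_n)=vy^T$ with $\mathbf Q_nv=0$, $y^T\mathbf Q_n=0$ and $y^T(\partial_\kappa\mathbf Q_n)v\neq0$. Comparing Fourier coefficients, we see that the kernel of $\mathbf L$ is spanned by $v\cos(n\theta)$, and that $(\partial_\kappa\mathbf Q_n)v\cos(n\theta)$ is not in the range of $\mathbf L$. Theorem \ref{thm:CR} gives solutions $h\neq0$ of $\mathbf F=0$ with $(\kappa,h)$ close to $(\kappa_*,0)$.

For such a solution, the $C^1$ function $\Psi=K*\omega+\frac\Omega2|x|^2$ is constant on $\partial D_k$. Its radial derivative does not vanish there, because $U_k\neq0$ and $h$ is small. Thus $\partial D_k$ is a $C^1$ curve, and for every test function $\varphi$,
\begin{equation*}
  \int_{D_k}\nabla^\perp\Psi\cdot\nabla\varphi\,\dd x=-\int_{\partial D_k}\Psi\,\nabla^\perp\varphi\cdot\mathbf n\,\dd s=0 .
\end{equation*}
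This proves \eqref{eq:V}. If $\omega$ were radial about some point, its jump curves $\partial D_k$ would be circles. By the $n$-fold symmetry they would be centered at the origin, and $h$ would vanish.
\end{proof}

\subsection{Spectral study}
Let $J_n$ be the Bessel function of the first kind, and let $\phi_n(\xi,r)\triangleq J_n(\xi r)/\xi$ for $n\geqslant1$, extended by continuity to $\xi=0$. We call $K$ \textit{quadratic} if it is an affine function of $r^2$.

\begin{lemma}\label{lem:spec}
There is a nonnegative measure $\mu$ on $[0,\infty)$ such that
\begin{equation}\label{eq:gram}
  \lambda_n(r,s)=2\pi\int_{[0,\infty)}\phi_n(\xi,r)\phi_n(\xi,s)\,\dd\mu(\xi),\qquad n\geqslant1,\quad r,s>0 .
\end{equation}
In particular, $\lambda_n(r,s)^2\leqslant\lambda_n(r,r)\lambda_n(s,s)$. If $K$ is not quadratic, then in addition:
\begin{enumerate}
\item for each $r>0$, we have $\lambda_n(r,r)>0$ for all large $n$;
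\item for each sufficiently small $r>0$, we have $\lambda_1(r,s)^2<\lambda_1(r,r)\lambda_1(s,s)$ for all $s$ outside a discrete set.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:spec}]
Applying \eqref{A2} to the partial derivatives of a test function, we see that the radial distribution $-\Delta K$ is of positive type. Let $\mu$ be the measure given by Lemma \ref{lem:bochner}, and define $K_\eps$ as in Section \ref{sec:energy}. With $\widehat\chi$ the Fourier transform of $\chi$, normalized by $\widehat\chi(0)=1$, we have
\begin{equation}\label{eq:LK}
  K_\eps(x)=K_\eps(0)-\int_{[0,\infty)}\frac{1-J_0(\xi|x|)}{\xi^2}\,\widehat\chi(\eps\xi)^2\,\dd\mu(\xi).
\end{equation}
Indeed, both sides are smooth and radial, with the same Laplacian and the same value at the origin. By the addition formula $J_0(\xi|r-se^{i\eta}|)=\sum_{n\in\mathbb Z}J_n(\xi r)J_n(\xi s)e^{in\eta}$, identity \eqref{eq:gram} holds for the kernel $K_\eps$ and the measure $\widehat\chi(\eps\xi)^2\dd\mu$.

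By \eqref{eq:major}, the function $x\mapsto\int_\TT K(x-se^{i\eta})\cos(n\eta)\,\dd\eta$ is continuous away from the origin. Hence the coefficients of $K_\eps$ converge to $\lambda_n(r,s)$. Fatou's lemma, used with $r=s$, gives $\phi_n(\cdot,r)\in L^2(\mu)$. Since $|\widehat\chi|\leqslant1$, \eqref{eq:gram} follows by dominated convergence.

If $\supp\mu\subset\{0\}$, then $K$ is quadratic by \eqref{eq:LK}. If $\supp\mu=\{\xi\}$ with $\xi>0$, then $K$ is an affine function of $J_0(\xi r)$, which contradicts \eqref{A1}. Thus, when $K$ is not quadratic, $\supp\mu$ contains two points $0\leqslant\xi_1<\xi_2$.

The first positive zero of $J_n$ is larger than $n$. So $\phi_n(\xi_2,r)\neq0$ for $n\geqslant\xi_2r$, which proves (i). For (ii), take $r$ so small that $\phi_1(\xi_1,r)$ and $\phi_1(\xi_2,r)$ are positive. Equality in the Cauchy--Schwarz inequality implies
\begin{equation*}
  \phi_1(\xi_2,r)\,\phi_1(\xi_1,s)-\phi_1(\xi_1,r)\,\phi_1(\xi_2,s)=0 .
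\end{equation*}
Since $\phi_1(\xi,s)=\frac s2-\frac{\xi^2s^3}{16}+\cdots$, the left-hand side is a nonzero entire function of $s$. Its zeros are isolated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The implication (i)$\Rightarrow$(ii) is contained in Theorem \ref{thm:rigid}. Suppose now that $m(r_3)<m(r_2)$ for some $0<r_2<r_3$. Then $K$ is not quadratic. We shall apply Proposition \ref{prop:bif} with
\begin{equation*}
  N=3,\qquad\Omega=0,\qquad(c_1,c_2,c_3)=(\kappa,-\tau,1),\qquad 0<\tau<1,\quad\kappa>0 .
\end{equation*}
The function \eqref{eq:ansatz} then takes the values $\kappa+1-\tau$, $1-\tau$, $1$ and $0$, so it is nonnegative. We write $\lambda_n^{kj}\triangleq\lambda_n(r_k,r_j)$.

\vskip1mm
\noindent\textbf{Step 1: a radial state with exactly one motionless interface.}
As $r\to0$ we have $K(|r-se^{i\eta}|)=K(s)-rK'(s)\cos\eta+o(r)$, and therefore $s\lambda_1(r,s)/r\to m(s)/2$. We fix $r_1<r_2$ so small that Lemma \ref{lem:spec}-(ii) applies with $r=r_1$ and that
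\begin{equation}\label{eq:retro}
  r_3\lambda_1^{13}<r_2\lambda_1^{12}.
\end{equation}
Set $S_{kj}\triangleq\lambda_1^{kj}-\lambda_1^{k1}\lambda_1^{1j}/\lambda_1^{11}$. Inequality \eqref{eq:retro} survives small changes of $r_2$ and $r_3$. By Lemma \ref{lem:spec}-(ii), we may thus assume that $S_{22}>0$ and $S_{33}>0$. From \eqref{eq:Q},
\begin{equation*}
  U_1=\lambda_1^{11}(\kappa-\kappa_\infty),\qquad
  \kappa_\infty\triangleq\frac{\tau r_2\lambda_1^{12}-r_3\lambda_1^{13}}{r_1\lambda_1^{11}},
\end{equation*}
and at $\kappa=\kappa_\infty$,
\begin{equation*}
  r_2U_2=-\tau r_2S_{22}+r_3S_{23},\qquad r_3U_3=-\tau r_2S_{32}+r_3S_{33}.
\end{equation*}
Each of the last two expressions vanishes for at most one value of $\tau$. By \eqref{eq:retro}, we can fix $\tau<1$ close to $1$ such that neither vanishes and $\kappa_\infty>0$. Let $\mathcal I\subset(0,\infty)$ be a compact interval, with $\kappa_\infty$ in its interior, on which $U_2U_3\neq0$.

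\vskip1mm
\noindent\textbf{Step 2: the dispersion relation at high modes.}
Let $\mathbf B_n(\kappa)$ be the block of $\mathbf Q_n$ with indices $2$ and $3$. It converges to $-\diag(U_2,U_3)$ in $C^1(\mathcal I)$. For large $n$ it is therefore invertible, and its inverse is bounded in $C^1(\mathcal I)$. Then $\det\mathbf Q_n=\mathsf s_n\det\mathbf B_n$, where
\begin{equation*}
  \mathsf s_n(\kappa)\triangleq-\lambda_1^{11}(\kappa-\kappa_\infty)+\kappa\lambda_n^{11}
  -\kappa\sum_{k,j\in\{2,3\}}c_k\,\lambda_n^{1k}\,(\mathbf B_n^{-1})_{kj}\,\lambda_n^{j1}.
\end{equation*}
By Lemma \ref{lem:spec}, we have $\lambda_n^{11}>0$ for large $n$, and
\begin{equation*}
  |\lambda_n^{1k}\lambda_n^{j1}|\leqslant\lambda_n^{11}\big(\lambda_n^{kk}\lambda_n^{jj}\big)^{1/2}=o(\lambda_n^{11}).
\end{equation*}
Consequently,
\begin{equation*}
  \mathsf s_n(\kappa)=-\lambda_1^{11}(\kappa-\kappa_\infty)+\kappa\lambda_n^{11}\big(1+\delta_n(\kappa)\big),\qquad\|\delta_n\|_{C^1(\mathcal I)}\to0 .
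\end{equation*}
Recall that $\lambda_n^{11}\to0$. So there is $n_0\geqslant2$ such that, for $n\geqslant n_0$, we have $\mathsf s_n'<0$ on $\mathcal I$, $\mathsf s_n(\kappa_\infty)>0$ and $\mathsf s_n(\max\mathcal I)<0$. Hence $\det\mathbf Q_n$ has exactly one zero $\kappa_n$ in $\mathcal I$. This zero is simple, $\kappa_n>\kappa_\infty$, and $\kappa_n\to\kappa_\infty$.

\vskip1mm
\noindent\textbf{Step 3: bifurcation.}
By the last two properties, the sequence $(\kappa_n)$ takes each of its values only finitely many times. There are thus infinitely many $n\geqslant n_0$ such that $\kappa_l\neq\kappa_n$ for all $l>n$. For such an $n$, all the hypotheses of Proposition \ref{prop:bif} hold at $\kappa_*=\kappa_n$, since $U_1(\kappa_n)>0$. This gives the required non-radial stationary V-states. \qed

\section{Applications to fluid models}\label{sec:appl}
\subsection{Optimality of the range of angular velocities}
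\begin{proposition}\label{prop:sharp}
Let $K$ satisfy \eqref{A1}-\eqref{A2}, with $m$ nondecreasing and $m_\infty<\infty$. Every point of $[\frac{m_0}2,\frac{m_\infty}2]$ is a limit of angular velocities of non-radial simply connected patches.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $N=1$, $c_1=1$, $r_1=r$ and $\kappa=\Omega$. Then $\mathbf Q_n=\Omega-\lambda_1(r,r)+\lambda_n(r,r)$, and $U_1=\lambda_n(r,r)$ at the zero of $\mathbf Q_n$. As $m_\infty<\infty$, the kernel is not quadratic. The sequence $\lambda_n(r,r)$ is therefore eventually positive, and it tends to zero. So there are infinitely many $n$ such that $\lambda_n(r,r)>0$ and $\lambda_l(r,r)\neq\lambda_n(r,r)$ for all $l>n$. By Proposition \ref{prop:bif}, $\lambda_1(r,r)$ is a limit of angular velocities of non-radial patches. Finally, by \eqref{eq:disc} and the divergence theorem,
\begin{equation*}
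  \lambda_1(r,r)=\frac1{2\pi r^2}\int_{B_r}\rho*\mathbf 1_{B_r}\,\dd x=\frac12\int\frac{|B_r\cap(B_r+z)|}{|B_r|}\,\dd\rho(z).
\end{equation*}
This is a continuous function of $r$. It tends to $m_0/2$ as $r\to0$ and to $m_\infty/2$ as $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:models}}
Each of the explicit kernels of the Introduction has the form
\begin{equation}\label{eq:gauss}
  K(r)=K(1)+\frac1{4\pi}\int_0^\infty\big(e^{-tr^2}-e^{-t}\big)\,p(t)\,\frac{\dd t}t,
  \qquad m(r)=\int_0^\infty e^{-t}\,p(t/r^2)\,\dd t,
\end{equation}
with a weight $p\geqslant0$ given in Table \ref{tab}. For the kernels that involve $\mathbf K_0$, this follows from the formula $\mathbf K_0(r)=\frac12\int_0^\infty e^{-tr^2-1/(4t)}\,t^{-1}\dd t$. Gaussians are positive definite, so \eqref{eq:gauss} implies \eqref{A2}. Assumption \eqref{A1} holds when $p$ is bounded, and it holds for the fractional models because $s>\frac12$.

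\begin{table}[htbp]
\begin{tabular}{lll}
\toprule
Model & $p(t)$ & Behavior of $m$\\
\midrule
Euler & $1$ & constant\\
Euler-$\alpha$ & $1-e^{-1/(4\alpha^2t)}$ & increasing from $0$ to $1$\\
Krasny blob & $e^{-\delta^2t}$ & increasing from $0$ to $1$\\
Gaussian blob & $\mathbf 1_{\{t<\delta^{-2}\}}$ & increasing from $0$ to $1$\\
$(-\Delta)^{-s}$ & $C_s\,t^{1-s}$ & nondecreasing if and only if $s\geqslant1$\\
QGSW & $e^{-\beta^2/(4t)}$ & strictly decreasing\\
Two-layer & $1+\vartheta e^{-\beta^2/(4t)}$ & strictly decreasing\\
\bottomrule
\end{tabular}
\vskip1mm
\caption{The weight $p$ in \eqref{eq:gauss} and the circulation $m$.}\label{tab}
\end{table}

For the three models in part (i) we have $m_0=0$ and $m_\infty=1$. This part therefore follows from Theorem \ref{thm:rigid} and Proposition \ref{prop:sharp}. Parts (ii) and (iii) follow from Theorem \ref{thm:main} and the last column of the table. \qed

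\subsection{Completely monotone kernels}
Suppose, as in \cite{HXX23,HXX25}, that $-K'(r)=\int_{[0,\infty)}e^{-r\xi}\,\dd\nu(\xi)$ for a nonzero measure $\nu\geqslant0$. Suppose also that $\int_0^1|K(r)|\,\dd r<\infty$, which is implied by the integrability condition of those papers. Then \eqref{A1} holds. Moreover,
\begin{equation*}
  K(r)=K(1)+\int_{[0,\infty)}\frac{e^{-r\xi}-e^{-\xi}}\xi\,\dd\nu(\xi),
\end{equation*}
where the integrand equals $1-r$ at $\xi=0$. The functions $e^{-\xi|x|}$ are positive definite. Hence the integrand satisfies \eqref{A2} for $\xi>0$, and for $\xi=0$ by passing to the limit. Theorem \ref{thm:main} thus decides the rigidity of nonnegative stationary V-states for every convolution kernel in this class.

\section{More discussion}\label{sec:disc}
Assumption \eqref{A1} excludes the fractional models with $s\leqslant\frac12$, for which the velocity of a patch is unbounded. For $0<s\leqslant\frac12$ non-radial stationary patches exist by \cite{GS}. Combined with Theorem \ref{thm:models}-(ii), this shows that the Euler exponent $s=1$ is the exact threshold for rigidity in the whole range $0<s<2$.

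Two questions are not answered here. The non-radial solutions of Theorem \ref{thm:main} are combinations of three indicator functions, and we do not prove that a single patch suffices for every kernel that is not superharmonic. Also, \eqref{A2} is what gives the sign of the energy increment on the circle $|w|=1$, and our method says nothing about superharmonic kernels that violate it.

\section{Appendix}
We state here the classical results used above. The first is the planar case of De Pascale's version of the Morse--Sard theorem \cite{DeP}.

\begin{lemma}\label{lem:sard}
Let $p>2$ and $\Psi\in W^{2,p}_{\rm loc}(\RR^2)\cap C^1(\RR^2)$. Then the set of critical values of $\Psi$ has Lebesgue measure zero.
\end{lemma}

The next statement consists of the theorems of Kellogg--Warschawski and of Rad\'o \cite[Theorems 3.6 and 2.11]{Pom}, transferred to exterior domains by an inversion.

\begin{lemma}\label{lem:conf}
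For a Jordan curve $\gamma$, let $\Phi_\gamma$ be the conformal map from $\{|\zeta|>1\}$ onto the exterior of $\gamma$ with $\Phi_\gamma(\infty)=\infty$ and $\Phi_\gamma'(\infty)>0$, extended to a homeomorphism of the closures.
\begin{enumerate}
\item If $\gamma$ is a regular curve of class $C^{1,1/2}$, then $\Phi_\gamma'$ extends continuously to $\{|\zeta|\geqslant1\}$.
\item If parametrizations of Jordan curves $\gamma_k$ converge uniformly to a parametrization of $\gamma$, then $\Phi_{\gamma_k}\to\Phi_\gamma$ uniformly on the unit circle.
\end{enumerate}
\end{lemma}

We also used the Bochner--Schwartz theorem \cite[Chapter II]{GV} in its radial form.

\begin{lemma}\label{lem:bochner}
Let $T$ be a rotation invariant distribution on $\RR^2$ of positive type, that is, $\int(T*\varphi)\overline\varphi\,\dd x\geqslant0$ for all $\varphi\in C_c^\infty(\RR^2)$. Then there is a nonnegative measure $\mu$ of polynomial growth on $[0,\infty)$ such that $T=\int J_0(\xi|\cdot|)\,\dd\mu(\xi)$ in the sense of distributions.
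\end{lemma}

The last tool is the theorem of Crandall and Rabinowitz \cite{CR}.

\begin{theorem}\label{thm:CR}
Let $\mathbf X$ be a Banach space, and let $\mathbf F$ map a neighborhood of $(\kappa_*,0)\in\RR\times\mathbf X$ into $\mathbf X$, with $\mathbf F(\kappa,0)=0$. Assume that $\partial_\kappa\mathbf F$, $\partial_h\mathbf F$ and $\partial_\kappa\partial_h\mathbf F$ exist and are continuous. Assume also that $\mathbf L=\partial_h\mathbf F(\kappa_*,0)$ has kernel $\RR h_*$ with $h_*\neq0$, that its range has codimension one, and that this range does not contain $\partial_\kappa\partial_h\mathbf F(\kappa_*,0)h_*$. Then $\mathbf F$ vanishes on a continuous curve $s\mapsto(\kappa(s),h(s))$ with $\kappa(0)=\kappa_*$ and $h(s)=sh_*+o(s)$.
\end{theorem}

\end{document}
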